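\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Ginv}{\mathcal{G}_{\mathrm{inv}}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{Stochastic averaging for a spatial population model\\ in a Glauber environment of arbitrary activity}
\author{Claude}
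\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\textbf{Abstract:}
We consider an infinite spatial logistic population in $\R^d$ whose mortality depends on a second infinite particle system. The latter follows a Glauber dynamics with activity $z$ and potential $\psi\ge0$, run at speed $1/\e$. Friesen and Kondratiev proved that the one-dimensional distributions of the population converge as $\e\to0$, provided that $z\int(1-e^{-\psi})<1/e$ and that competition dominates branching. We construct the underlying Markov process without either condition and prove averaging in total variation for its paths in bounded space-time windows. For rapidly decaying potentials the error has the optimal order $\e$ at all activities below the spectral threshold, which is infinite for some interacting models. At an arbitrary activity we give a necessary and sufficient condition, in terms of Gibbs measures only, for averaging to hold from all translation invariant initial environments. An environment started in any Gibbs measure always averages, and the limiting mortality is determined by its pure phase.
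\end{quote}

\section{Introduction}

\subsection{General introduction}
A population in a rapidly changing environment should feel only the mean effect of that environment. Results of this kind are called stochastic averaging principles, see \cite{K92} for the general theory. They are hard to obtain when population and environment are both infinite particle systems in the continuum. The rates are then unbounded, the population may form dense clusters, and the environment may have several equilibria. Friesen and Kondratiev \cite{FK} proved such a principle for the Bolker--Dieckmann--Law--Pacala (BDLP) model in a Glauber environment, under conditions that rule out strong clustering and keep the environment very dilute. The present work removes these conditions and determines the speed of convergence.

\subsection{The model}
Let $\Gamma$ be the space of locally finite subsets of $\R^d$ and let $\Gamma^2=\Gamma^+\times\Gamma^-$ be the product of two copies. In $\gamma=(\gamma^+,\gamma^-)$ the first component is the population and the second is the environment. We write $(f*\gamma^\pm)(x)=\sum_{y\in\gamma^\pm}f(x-y)$ and
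\[
 \varphi=1-e^{-\psi},\qquad \beta=\int_{\R^d}\varphi(x)dx,\qquad c(x,\gamma^-)=z\prod_{y\in\gamma^-}(1-\varphi(x-y)).
\]
The model of \cite{FK} has the Markov operator $L_\e=L^S+\frac1\e L^E$, where
\begin{align*}
 (L^EF)(\gamma)&=\sum_{x\in\gamma^-}\big(F(\gamma^+,\gamma^-\setminus x)-F(\gamma)\big)+\int_{\R^d}c(x,\gamma^-)\big(F(\gamma^+,\gamma^-\cup x)-F(\gamma)\big)dx,\\
 (L^SF)(\gamma)&=\sum_{x\in\gamma^+}\Big(m+\sum_{y\in\gamma^+\setminus x}a^-(x-y)+g\,(b^-*\gamma^-)(x)\Big)\big(F(\gamma^+\setminus x,\gamma^-)-F(\gamma)\big)\\
 &\quad+\int_{\R^d}(a^+*\gamma^+)(y)\big(F(\gamma^+\cup y,\gamma^-)-F(\gamma)\big)dy.
\end{align*}
Replacing $(b^-*\gamma^-)(x)$ in $L^S$ by a constant $\rho$ gives the averaged operator $\overline L_\rho$ on $\Gamma^+$. It describes the BDLP model with mortality $m+g\rho$.

\subsection{Assumptions}
Throughout we assume the following.
\begin{enumerate}
\item[(A)] $z>0$ and $m,g\ge0$. The potential $\psi:\R^d\to[0,\infty]$ is measurable and even, with $\beta<\infty$. The kernels $a^\pm,b^-\ge0$ are even, bounded and integrable, and $\|b^-\|_{L^1}=1$.
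\end{enumerate}
Following \cite{KKO,GJMPPS}, define the spectral threshold $z_*\in[1/\beta,\infty]$ by
\begin{equation}\label{eq:zstar}
 \frac1{z_*}=\sup\Big\{-\iint\varphi(x-y)f(x)f(y)\,dx\,dy\ \Big|\ f \text{ real},\ \|f\|_{L^2}=1\Big\}.
\end{equation}
For the rate of convergence we use one further condition.
\begin{enumerate}
\item[(R)] Either $z\beta<1$, or else $z<z_*$ and $\int|x|^k\varphi(x)dx<\infty$ for every $k\ge1$.
\end{enumerate}
For comparison, \cite{FK} assumes (A), $a^+\neq0$, and the next two conditions.
\begin{enumerate}
\item[(E)] $ze^{-\alpha^-}\exp(\beta e^{\alpha^-})<1$ for some $\alpha^-\in\R$. This is equivalent to $z\beta<1/e$.
\item[(S)] There are $\vartheta>0$, $\lambda_0\ge0$ with $E^+(\zeta)\le\vartheta E^-(\zeta)+\lambda_0|\zeta|$ for all finite $\zeta\subset\R^d$, where $E^\pm(\zeta)=\sum_{x\in\zeta}\sum_{y\in\zeta\setminus x}a^\pm(x-y)$.
\end{enumerate}

\begin{Example}
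The following values of $z_*$ are taken from \cite{GJMPPS}.
\begin{enumerate}
\item For hard spheres, $\beta z_*\approx7.56$ if $d=2$, $\beta z_*\approx11.60$ if $d=3$, and $\beta z_*=(e/2+o(1))^{d/2}$ as $d\to\infty$. Condition (E) stops at $z\beta=1/e\approx0.37$.
\item If $\varphi$ is positive definite, then $z_*=\infty$. For $\varphi(x)=e^{-|x|^2}$, condition (R) thus holds at every activity.
\end{enumerate}
\end{Example}

\subsection{Statistical Markov evolutions}
The object studied in \cite{FK} is the solution of the Fokker--Planck equation
\begin{equation}\label{eq:FP}
 \frac{d}{dt}\int F\,d\mu^\e_t=\int L_\e F\,d\mu_t^\e,\qquad \mu_0^\e=\mu_0,\qquad F\in\mathcal{FP}(\Gamma^2),
\end{equation}
where $\mathcal{FP}$ is the class of local polynomial observables (see Section 2). Suppose that (E) and (S) hold, that $g<(m+\lambda_0)e^{-\alpha^-}$, and that the correlation functions of $\mu_0$ satisfy $k^{(n,l)}\le Ae^{\alpha^+n+\alpha^-l}$ with $\alpha^-$ as in (E). The main result \cite[Theorem 3.11]{FK} then states that
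\begin{equation}\label{eq:old}
 \sup_{t\le T}\Big|\int F(\gamma^+)\,d\mu_t^\e(\gamma)-\int F\,d\overline\mu_t\Big|\longrightarrow0,\qquad \e\to0,\quad F\in\mathcal{FP}(\Gamma^+).
\end{equation}
Here $\overline\mu_t$ solves the Fokker--Planck equation for $\overline L_\rho$, and $\rho$ is the density of the Gibbs measure. The bound on $g$ is not a real restriction, because $\lambda_0$ may be increased in (S). Related results of the same authors treat the regime of high mortality \cite{FK17}, and finite populations in an equilibrium environment \cite{FK19}. We know of no later improvement of \eqref{eq:old}.

The construction of a Markov process behind \eqref{eq:FP} is left open in \cite{FK}. Processes are available for finite populations \cite{FM}, for constant death rates \cite{GK} and on the lattice \cite{BKK}; see also \cite{Eth} for infinite populations. The closest uniqueness result in the continuum is due to Kozitsky and R\"ockner \cite{KR}. It allows logistic competition, but has immigration in place of branching.

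The environment alone is now understood far beyond (E). Kondratiev, Kuna and Ohlerich \cite{KKO} proved a spectral gap for $z<z_*$. Michelen and Perkins \cite{MP} proved uniqueness of the Gibbs measure for $z\beta<e$. For exponentially decaying potentials and $z<z_*$, G\"obel et al.\ \cite{GJMPPS} obtained uniqueness, spatial mixing and optimal mixing of a block dynamics. These results concern equilibrium or finite volume. Averaging requires control of the infinite birth-and-death dynamics out of equilibrium.

\subsection{Aim of this work}
We solve the following three problems. Condition (S) is not needed for any of them.
\begin{enumerate}
\item[(i)] Construct the Markov process with operator $L_\e$ under (A) alone (Theorem \ref{th:process}).
\item[(ii)] Under (R), and for every initial state with a Ruelle bound, prove averaging on path space in total variation, with the optimal error $O(\e)$ (Theorem \ref{th:rate}).
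\item[(iii)] For every $z>0$, decide when averaging holds from all translation invariant initial environments, and find the limit when the environment starts in an arbitrary Gibbs measure (Theorem \ref{th:all}).
\end{enumerate}
For example, in an environment of hard discs in the plane that starts from a Poisson measure, averaging holds at all but countably many activities (Corollary \ref{cor}).

The proofs are probabilistic and draw on several known ideas. The environment is built from clans of ancestors, as in \cite{FFG}. For the population we group all descendants of an initial individual into a family and count chains of distinct families by a tree-graph bound in the spirit of \cite{AN}. This grouping is what replaces (S). The averaging error is then reduced to a Poisson approximation related to the compensator method \cite{Br}.

For (iii) we use Holley's free energy method \cite{Ho}, which was carried over to the continuum for area interactions in \cite{JKSZ}. To allow hard cores and infinite range, we treat the initial particles as an external field that weakens in time. For (ii) we prove a modified logarithmic Sobolev inequality for all $z<z_*$, uniformly in the volume. For $z\beta<1$ such an inequality is due to Dai Pra and Posta \cite{DP}. Our proof combines the gap of \cite{KKO} with entropic independence \cite{AJKPV} and localization by thinning \cite{CFYZ,CE}, two tools developed for discrete spin systems. Related work on spectral gaps in the continuum is \cite{KVZ}.

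\subsection{Structure of the work}
Section 2 collects notation and elementary facts, and Section 3 contains the results. The process is constructed in Section 4. The environment is studied at arbitrary activity in Section 5 and under (R) in Section 6. The averaging theorems are proved in Section 7.

\section{Correlation functions and Gibbs measures}

\subsection{Correlation functions}
The Lebesgue--Poisson measure $\lambda$ on finite configurations is given by
\[
 \int G\,d\lambda=G(\emptyset)+\sum_{n\ge1}\frac1{n!}\int G(\{x_1,\dots,x_n\})dx_1\cdots dx_n .
\]
For $G\geq0$ it satisfies
\begin{equation}\label{eq:IBP}
 \int\sum_{x\in\xi}G(x,\xi\setminus x)\,d\lambda(\xi)=\iint G(x,\xi)\,dx\,d\lambda(\xi).
\end{equation}
The class $\mathcal{FP}(\Gamma^2)$ consists of the functions $(KG)(\gamma)=\sum G(\zeta^+,\zeta^-)$, where the sum runs over finite $\zeta^\pm\subset\gamma^\pm$. Here $G$ is bounded and measurable, and it is supported by configurations with a bounded number of points in a bounded set. The class $\mathcal{FP}(\Gamma^+)$ is defined likewise.

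The correlation function $k$ of a state (probability measure) $\mu$ on $\Gamma^2$ is defined by $\int KG\,d\mu=\int Gk\,d(\lambda\otimes\lambda)$. Its restriction to $|\zeta^+|=n$, $|\zeta^-|=l$ is denoted by $k^{(n,l)}$. As in \cite{FK}, $\mathcal P$ is the set of states that satisfy a Ruelle bound
\begin{equation}\label{eq:Ruelle}
 k^{(n,l)}\le AR^{n+l},\qquad n,l\ge0,
\end{equation}
for some $A,R$. We always take $R\ge z$, and we use the same terminology on $\Gamma$. The two components may be dependent under $\mu\in\mathcal P$. The marginal on $\Gamma^-$ is denoted by $\mu^-$. The letter $C$ stands for finite constants that do not depend on $\e$.

\subsection{Finite volume}
Let $\Lambda\subset\R^d$ be a bounded Borel set and let $\bz:\Lambda\to[0,\infty)$ be bounded and measurable. For finite $\xi\subset\Lambda$ put
\[
 w_\bz(\xi)=\prod_{x\in\xi}\bz(x)\prod_{\{x,y\}\subset\xi}(1-\varphi(x-y)),\qquad Z(\bz)=\int w_\bz\,d\lambda,\qquad \pi_\bz=\frac{w_\bz\lambda}{Z(\bz)}.
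\]
Then $w_\bz(\xi\cup x)=c_\bz(x,\xi)w_\bz(\xi)$ with $c_\bz(x,\xi)=\bz(x)c(x,\xi)/z$. The particle density of $\pi_\bz$ is $\rho_\bz(x)=\bz(x)Z(\bz e^{-\psi(x-\cdot)})/Z(\bz)$. For $h\ge0$ we have
\begin{equation}\label{eq:Z}
 Z(\bz)\le Z(\bz+h)\le Z(\bz)e^{\int h},\qquad e^{-\beta\sup\bz}\,\bz\le\rho_\bz\le\bz .
\end{equation}
For the upper bound on $Z(\bz+h)$, expand $\prod(\bz+h)$ and drop all interactions of the points that carry a factor $h$. The bounds on $\rho_\bz$ follow from those on $Z$.

The jump process with death rate $1$ and birth rate $c_\bz$ does not explode and is reversible for $\pi_\bz$. Denote its generator by $L_\bz$. With $\nabla_xf(\xi)=f(\xi\cup x)-f(\xi)$, its Dirichlet form is
\[
 \mathcal E_\bz(f,h)=-\int hL_\bz f\,d\pi_\bz=\int\!\!\int_\Lambda c_\bz(x,\cdot)\,\nabla_xf\,\nabla_xh\,dx\,d\pi_\bz .
\]
For bounded $f$, the function $f_t=e^{tL_\bz}f$ solves $\partial_tf_t=L_\bz f_t$ pointwise, and $|L_\bz f_t(\xi)|\le C(1+|\xi|)$. This justifies the differentiations in time below. A law $f\pi_\bz$ evolves into $f_t\pi_\bz$.

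\subsection{Infinite volume}
A state $\nu$ on $\Gamma$ is a Gibbs measure if
\begin{equation}\label{eq:GNZ}
 \int\sum_{x\in\gamma}G(x,\gamma\setminus x)\,d\nu(\gamma)=\iint c(x,\gamma)G(x,\gamma)\,dx\,d\nu(\gamma),\qquad G\ge0.
\end{equation}
Equivalently \cite{NZ}, for each bounded $\Lambda$ the conditional law of $\gamma\cap\Lambda$ given $\gamma\setminus\Lambda$ is $\pi_\bz$ with $\bz=c(\cdot,\gamma\setminus\Lambda)$. We write $\mathcal G$ for the set of Gibbs measures, $\Ginv$ for the translation invariant ones, and $\mathcal T$ for the tail $\sigma$-algebra of $\Gamma$. By \eqref{eq:GNZ}, each $\nu\in\mathcal G$ has correlation functions $k^{(n)}\le z^n$, and $\nu(\cdot\,|B)\in\mathcal G$ whenever $B\in\mathcal T$ has positive measure.

Using a regular conditional probability, define
\begin{equation}\label{eq:kappa}
 \kappa_\nu(x,\cdot)=\E_\nu\Big[\int b^-(x-y)c(y,\cdot)dy\ \Big|\ \mathcal T\Big]\in[0,z].
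\end{equation}
By \eqref{eq:GNZ} this equals $\E_\nu[(b^-*\gamma)(x)\,|\,\mathcal T]$ almost surely. Thus $\kappa_\nu(\cdot,\gamma)$ is the density of the pure phase to which $\gamma$ belongs, smoothed by $b^-$.

\section{Statement of the results}

\subsection{Joint and averaged dynamics}
In Section 4 the dynamics is defined by a graphical representation, that is, by deterministic rules applied to Poisson data.

\begin{Theorem}\label{th:process}
Let $\mu_0\in\mathcal P$ and $\e>0$.
\begin{enumerate}
\item[(a)] The graphical rules with initial law $\mu_0$ have almost surely a unique solution $\gamma^\e_t=(\gamma_t^{\e,+},\gamma_t^{\e,-})$. It is a time-homogeneous Markov process with right-continuous paths and finitely many jumps in each bounded space-time window. For $F\in\mathcal{FP}(\Gamma^2)$ the process $F(\gamma_t^\e)-\int_0^tL_\e F(\gamma_s^\e)ds$ is a martingale. In particular, the laws $\mu^\e_t$ of $\gamma^\e_t$ solve \eqref{eq:FP} in integrated form.
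\item[(b)] Let $\kappa:\R^d\times\Gamma^-\to[0,z]$ be measurable. If $(b^-*\gamma^{\e,-}_t)(x)$ is replaced by $\kappa(x,\gamma_0^-)$, the rules for the population again have a unique solution $\overline\gamma^{\kappa}$. For constant $\kappa=\rho$, assertion (a) holds for $\overline\gamma^\rho$ and $\overline L_\rho$.
\item[(c)] Under the hypotheses of \cite[Theorems 3.1 and 3.8]{FK}, the laws of $\gamma_t^\e$ and $\overline\gamma_t^\rho$ are the states $\mu_t^\e$ and $\overline\mu_t$ constructed there.
\end{enumerate}
\end{Theorem}

\subsection{Dynamics of the environment}
We have $\gamma_t^{\e,-}=\eta_{t/\e}$, where the Glauber process $\eta$ is defined for every initial configuration. Let $P_t$ be its semigroup.

\begin{Theorem}\label{th:env}
Let $z>0$ be arbitrary.
\begin{enumerate}
\item[(a)] Let $\sigma$ be a translation invariant state on $\Gamma$ with a Ruelle bound, and put $\sigma_\tau=\frac1\tau\int_0^\tau\sigma P_t\,dt$. Every sequence $\tau_n\to\infty$ has a subsequence along which $\sigma_{\tau_n}$ converges to some $\nu\in\Ginv$, on all bounded measurable local functions. In particular $\Ginv\ne\emptyset$.
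\item[(b)] Every $\nu\in\mathcal G$ is reversible, and $P_tF\to\E_\nu[F|\mathcal T]$ in $L^2(\nu)$ as $t\to\infty$, for all $F\in L^2(\nu)$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{th:relax}
Assume (R). Then all Gibbs measures have the same constant density $\rho>0$. There are $\omega>0$, $C<\infty$ and functions $f_r\ge0$ with $\|f_r\|_{L^1}\le Ce^{-\omega r}$ such that
\begin{equation}\label{eq:relax}
 \big|\E_\gamma\, c(y,\eta_r)-\rho\big|\le Ce^{-\omega r}+(f_r*\gamma)(y),\qquad r\ge0,\ y\in\R^d,\ \gamma\in\Gamma.
\end{equation}
\end{Theorem}

\subsection{Stochastic averaging principle}
Let $\Lambda$ be bounded, $T>0$ and $p\in\mathbb N_0$. For two $\Gamma^+$-valued processes define
\[
 d_{\Lambda,T,p}(\gamma,\gamma')=\sup_\Phi\big|\E\Phi(\gamma)-\E\Phi(\gamma')\big|.
\]
The supremum runs over measurable functionals $\Phi$ of the path $(\gamma_t\cap\Lambda)_{t\le T}$ with $|\Phi|\le(1+n)^p$, where $n$ is the number of points that occur in this path. For $p=0$ this is twice the total variation distance. The next two theorems are our main results.

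\begin{Theorem}\label{th:rate}
Assume (R) and let $\rho$ be as in Theorem \ref{th:relax}.
\begin{enumerate}
\item[(a)] For every $\mu_0\in\mathcal P$ and all $\Lambda,T,p$ there is a constant $C$ with
\[
 d_{\Lambda,T,p}(\gamma^{\e,+},\overline\gamma^\rho)\le C\e,\qquad \e>0.
\]
In particular, the left-hand side of \eqref{eq:old} is $O(\e)$ for every $F\in\mathcal{FP}(\Gamma^+)$.
\item[(b)] The order $\e$ is optimal for every choice of the parameters with $g>0$. Namely, there is $\mu_0\in\mathcal P$ such that for $F(\gamma^+)=|\gamma^+\cap[0,1]^d|$, and also for $F\wedge1$,
\[
 \liminf_{\e\to0}\frac1\e\sup_{t\le T}\big|\E F(\gamma_t^{\e,+})-\E F(\overline\gamma^\rho_t)\big|\ge\frac{g\rho^2}{4z}.
\]
\end{enumerate}
\end{Theorem}

Since (E) implies (R), Theorems \ref{th:process}(c) and \ref{th:rate}(a) contain \eqref{eq:old}.

\begin{Theorem}\label{th:all}
Let $z>0$ be arbitrary.
\begin{enumerate}
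\item[(a)] If $\mu_0\in\mathcal P$ and $\mu_0^-\ll\nu$ for some $\nu\in\mathcal G$, then $d_{\Lambda,T,p}(\gamma^{\e,+},\overline\gamma^{\kappa_\nu})\to0$ as $\e\to0$, for all $\Lambda,T,p$.
\item[(b)] Let $g>0$ and $\rho\in[0,z]$. The following are equivalent.
\begin{enumerate}
\item[(i)] For all $\nu\in\Ginv$ and $x\in\R^d$ one has $\kappa_\nu(x,\cdot)=\rho$, $\nu$-almost surely.
\item[(ii)] $d_{\Lambda,T,p}(\gamma^{\e,+},\overline\gamma^\rho)\to0$ for all $\Lambda,T,p$, whenever $\mu_0\in\mathcal P$ and $\mu_0^-$ is absolutely continuous with respect to a translation invariant state with a Ruelle bound.
\item[(iii)] $\gamma_t^{\e,+}\to\overline\gamma_t^\rho$ in distribution for each $t$, whenever $\mu_0\in\mathcal P$ and $\mu_0^-$ is translation invariant.
\end{enumerate}
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor}
Condition (i) holds for some $\rho$ whenever the Gibbs measure is unique, in particular for $z\beta<e$. Moreover, for each $\psi$ there is a countable set of activities outside of which (i) holds for some $\rho$, unless there is a Gibbs measure that is not translation invariant. For hard discs in $\R^2$, it holds at all but countably many activities.
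\end{Corollary}

\begin{Remark}
The distance $d_{\Lambda,T,p}$ compares laws in which the path of the environment has been integrated out. Conditionally on that path, convergence in total variation is not to be expected, compare \cite{ZHG}. Outside (R) we obtain no rate, and we do not treat initial environments other than those in Theorem \ref{th:all}. We also do not exhibit a potential for which (i) fails for every $\rho$; that would be a phase transition.
\end{Remark}

\section{Proof: Theorem \ref{th:process}}

\subsection{Construction of the environment}
Fix $\gamma\in\Gamma$. Take a Poisson process of \emph{candidates} $(x,t,\ell)\in\R^d\times(0,\infty)^2$ with intensity $z\,dx\,dt\,e^{-\ell}d\ell$. The coordinates are position, birth time and lifetime. The points of $\gamma$ receive birth time $0$ and independent standard exponential lifetimes. Candidates and initial points are called particles, and a particle is \emph{present} during $[t,t+\ell)$.

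For each pair of particles $i,j$ toss an independent coin with success probability $\varphi(x_i-x_j)$. Write $i\to j$ if the coin succeeds, $j$ is born after $i$, and $i$ is present at the birth of $j$. The rule is:
\begin{quote}
Initial points are accepted. A candidate $j$ is accepted if and only if there is no accepted $i$ with $i\to j$.
\end{quote}
By the Mecke formula, the expected number of directed paths of candidates that end in a given candidate born at time $t$ is at most $\sum_n(z\beta t)^n/n!$. So each candidate has finitely many candidates as ancestors, and the rule has a unique solution.

Let $\eta_t$ be the configuration of accepted particles present at time $t$. Given the past, a candidate at $x$ is accepted with probability $c(x,\eta_{t-})/z$. Hence $\eta$ is a Markov process with death rate $1$ and birth rate $c$. Let $\widehat\eta_t\supset\eta_t$ consist of all present particles. It is an $e^{-t}$-thinning of $\gamma$ together with an independent Poisson process of intensity $z(1-e^{-t})$. Since $R\ge z$, the following holds.
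\begin{equation}\label{eq:free}
 \text{If $(\gamma_0^+,\eta_0)$ satisfies \eqref{eq:Ruelle}, then so do $(\gamma_0^+,\widehat\eta_t)$ and $(\gamma_0^+,\eta_t)$, with the same $A,R$.}
\end{equation}

Let $\eta^\Lambda$ be the process obtained by discarding all particles outside $\Lambda$. Let $\eta'$ be the process built from the same data with initial configuration $\gamma'$. Define the finite measures
\[
 Q_r=e^{-r}\sum_{n\ge0}\frac{(zr)^n}{n!}\varphi^{*n},\qquad \varphi^{*0}=\delta_0 .
\]

\begin{Lemma}\label{lem:disc}
For measurable $f\ge0$,
\begin{align}
 \E\sum_{w\in\eta_r\triangle\eta_r'}f(w)&\le\sum_{w\in\gamma\triangle\gamma'}(Q_r*f)(w),\label{eq:disc1}\\
 \E\sum_{w\in\eta_r\triangle\eta_r^\Lambda}f(w)&\le\sum_{w\in\gamma\setminus\Lambda}(Q_r*f)(w)+z\int_0^r\!\!\int_{\Lambda^c}(Q_s*f)(w)\,dw\,ds.\label{eq:disc2}
\end{align}
\end{Lemma}
\begin{proof}
Suppose a candidate $j$ is used in both processes and accepted in only one. Then some $i\to j$ is accepted in only one. So every discrepancy is the end of a path $i_0\to\dots\to i_n$, $n\geq 0$, where $i_0$ is used in only one process. Let $i_0$ be born at $(w,s)$, and let the later birth times be $t_1<\dots<t_n<r$. The probability that each particle is present at the next birth, and that $i_n$ is present at time $r$, equals $e^{-(r-s)}$. By the Mecke formula, the expected sum of $f(x_{i_n})$ over all such paths is $(Q_{r-s}*f)(w)$. It remains to sum over $i_0$.
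\end{proof}

Note that $|c(y,\gamma)-c(y,\gamma')|\le z(\varphi*(\gamma\triangle\gamma'))(y)$. Put $u_r(y,\gamma)=\E_\gamma c(y,\eta_r)$ and $q_r=zQ_r*\varphi$. Then \eqref{eq:disc1} gives
\begin{equation}\label{eq:Lip}
 |u_r(y,\gamma)-u_r(y,\gamma')|\le(q_r*(\gamma\triangle\gamma'))(y),\qquad \|q_r\|_{L^1}=z\beta e^{-(1-z\beta)r}.
\end{equation}

\subsection{Graphical rules for the population}
The points of $\gamma_0^+$ are called \emph{roots}. Given $\gamma_0^+$, the following data are chosen independently of the environment.
\begin{itemize}
\item Each root starts an independent branching process without deaths. Every individual has children at rate $\|a^+\|_{L^1}$. A child is displaced from its parent according to the density $a^+/\|a^+\|_{L^1}$. The position of the individual $u$ is denoted by $x_u$.
\item For each ordered pair $v\ne u$ of individuals, \emph{arrows} from $v$ to $u$ occur at the times of an independent Poisson process of rate $a^-(x_u-x_v)$.
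\item Each individual $u$ has an independent Poisson process of unit intensity on $(0,\infty)^2$. A point $(t,\theta)$ of it is a \emph{death mark} at time $t$ if $\theta\le M_u(t)$.
\end{itemize}
Here $M_u(t)=m+g(b^-*\eta_{t/\e})(x_u)$ for the joint dynamics, and $M_u(t)=m+g\kappa(x_u,\eta_0)$ for the averaged dynamics. The rules are:
\begin{quote}
Roots are alive at time $0$. Any other individual becomes alive at its birth time if and only if its parent is alive just before. A living individual dies for good at its first death mark, or at its first arrow from an individual that is alive just before that arrow.
\end{quote}
The population consists of the positions of the living individuals.

Fix a bounded $\Lambda$ and $T>0$. The \emph{family} $Y_x$ consists of the root $x$ and all its descendants born by time $T$, whether or not they become alive. The sizes $S_x=|Y_x|$ are independent copies of a geometric variable $S$. A \emph{chain} is a sequence of distinct roots $x_1,\dots,x_n$, together with times $T=t_1>t_2>\dots>t_n$, such that
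\begin{itemize}
\item $Y_{x_1}$ has a member in $\Lambda$, and
\item for $i\ge2$ there is an arrow from $Y_{x_i}$ to $Y_{x_{i-1}}$ at time $t_i$.
\end{itemize}
Let $\Cl=\Cl(\Lambda,T)$ be the union of the families that occur in chains. This set does not involve $\e$ or the death marks. Put
\[
 X_r=\sum_{u\in\Cl}\big(1+(b^-*\eta_r)(x_u)\big).
\]

\begin{Lemma}\label{lem:mom}
Let $\mu_0\in\mathcal P$ and $p\in\mathbb N_0$. There is a constant $C$ such that, for all $r,a\ge0$ and $0\le f\in L^1(\R^d)$,
\[
 \E\Big[(1+|\Cl|)^p\,X_r\sum_{v\in\Cl}\big(a+(f*\eta_r)(x_v)\big)\Big]\le C\,(a+\|f\|_{L^1}).
\]
In particular $\sup_r\E[(1+|\Cl|)^pX_r^2]<\infty$, and $|\Cl|$ has moments of all orders.
\end{Lemma}
\begin{proof}
It suffices to bound, for $k=p+2$, the expectation of
\begin{equation}\label{eq:ksum}
 \sum_{u_1,\dots,u_k\in\Cl}\big(1+(b^-*\eta_r)(x_{u_1})\big)\big(a+(f*\eta_r)(x_{u_2})\big).
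\end{equation}
For roots $x\ne y$ put $J(x,y)=\sum_{u\in Y_x}\sum_{v\in Y_y}a^-(x_u-x_v)$. Given the families, the arrows from $Y_y$ to $Y_x$ form independent Poisson processes with these rates. Add a vertex $o$ in front of every chain, and let $J(o,y)$ be the number of members of $Y_y$ in $\Lambda$.

Given $u_1,\dots,u_k\in\Cl$, choose a chain to the root of each $u_j$. Build a tree, starting from $\{o\}$. At step $j$, attach the part of the $j$-th chain that follows its last visit to the current tree. Let $n_j\ge0$ be the number of new vertices and $n=\sum n_j$. Number the vertices in order of appearance. For given $n_1,\dots,n_k$, the shape of the tree and the vertices that carry the $u_j$ are determined by the $k$ attachment points. So there are at most $(n+1)^k$ shapes.

Fix a shape and assign distinct roots to its $n$ vertices. Different edges use independent arrow processes, and the $j$-th branch requires at least $(n_j-1)_+$ arrows in a prescribed time order. Given the families and the environment, this tree therefore occurs with probability at most
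\[
 \prod_{\text{edges }(x,y)}J(x,y)\ \prod_{j=1}^k\frac{(1\vee T)^{n_j}}{(n_j-1)_+!}.
\]
Seen from their roots, the families are i.i.d.\ and independent of $(\gamma_0^+,\eta_r)$. We fix them and use \eqref{eq:free} to bound the sums over distinct roots and over points of $\eta_r$ by Lebesgue integrals.

At most two points of $\eta_r$ occur in \eqref{eq:ksum}. If they coincide, bound $b^-$ by its supremum. Integration over these points gives a factor of at most $C(a+\|f\|_{L^1})$. Next integrate over the roots, starting from the leaves, using
\[
 \int J(x,y)dy=\|a^-\|_{L^1}S_xS_y,\qquad \int J(o,y)dy=|\Lambda|S_y .
\]
The choice of $u_j$ within its family gives one more factor $S_y$. A vertex has one parent and at most $k$ children, and it carries at most $k$ of the $u_j$. So each family size occurs with exponent at most $2k+1$. The families are distinct, so their sizes contribute at most $(\E S^{2k+1})^n$. Hence the expectation of \eqref{eq:ksum} is at most
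\[
 C(a+\|f\|_{L^1})\sum_{n_1,\dots,n_k\ge0}(n+1)^k\prod_{j=1}^k\frac{C^{n_j}}{(n_j-1)_+!},
\]
and this series converges. For the last assertion take $a=1$, $f=b^-$, and note that $X_r\ge|\Cl|$.
\end{proof}

Consequently, almost surely all sets $\Cl(\Lambda,T)$ are finite and all rates $M_u$ are locally integrable. For finitely many roots the rules can be solved chronologically.

\begin{Lemma}\label{lem:local}
Almost surely the rules have a unique solution. Its restriction to $\Lambda\times[0,T]$ agrees with that of the finite system formed by the families in $\Cl(\Lambda,T)$.
\end{Lemma}
\begin{proof}
For a root $x$ in $\Cl$, let $t(x)$ be the largest final time $t_n$ of a chain ending in $x$. Suppose an arrow from $Y_y$ hits $Y_x$ at a time $s<t(x)$. Then $y$ either lies on an optimal chain to $x$ or extends it. In both cases $y$ is in $\Cl$ and $t(y)\ge s$.

Take two solutions, for two sets of roots that both contain the roots of $\Cl$. We claim that they agree on $Y_x$ during $[0,t(x))$, for each root $x$ in $\Cl$. Otherwise there is a first time $s$ at which this fails, say on $Y_x$ with $s<t(x)$. A difference can only be created by an arrow at time $s$ whose sender has different states just before $s$. The sender lies in a family $Y_y$ with $t(y)\ge s$, which contradicts the choice of $s$. Families that meet $\Lambda$ have $t(x)=T$, and almost surely nothing happens at time $T$. This proves uniqueness and the second assertion.

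The claim also shows that the solutions with roots $\gamma_0^+\cap[-n,n]^d$ are eventually constant in $n$, for each individual and on each bounded time interval. During such an interval an individual receives finitely many arrows from individuals already born. So the limit obeys the rules.
\end{proof}

\subsection{Markov and martingale properties}
Let $\Gamma_*$ be the set of deterministic initial states for which, almost surely, all $\Cl(\Lambda,T)$ are finite and all $M_u$ are locally integrable. It is measurable, $\mu_0(\Gamma_*)=1$, and Lemma \ref{lem:local} applies to each of its points.

Given the past up to time $s$, the future data attached to $\gamma_s^\e$ and its descendants, together with the future candidates, are a fresh copy of the data for the initial state $\gamma_s^\e$. Take a chain for the new data and $(\Lambda,T)$. Replace each new root by its original root and erase loops. The result is a chain for the old data and $(\Lambda,s+T)$. Hence $\gamma_s^\e\in\Gamma_*$ almost surely, and uniqueness gives the Markov property.

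Let $\widehat\gamma_T$ be the set of positions of all individuals born by time $T$. We claim that $(\widehat\gamma_T,\widehat\eta_r)$ has correlation functions
\begin{equation}\label{eq:crude}
 k^{(n,l)}\le C_{n,T}R^l,\qquad r\ge0 .
\end{equation}
This is clear if $a^+=0$. Otherwise, fix the genealogy of a family and $j$ distinct members, listed in order of birth. The displacement of each member from its parent is independent of the positions of all individuals born earlier. So their positions relative to the first member have a joint density bounded by $(\|a^+\|_{L^\infty}/\|a^+\|_{L^1})^{j-1}$. Integration over the root makes the position of the first member Lebesgue distributed. Now sum over the partitions of $n$ points into families, and use \eqref{eq:free} and $\E S^j<\infty$. This gives \eqref{eq:crude}.

The bound \eqref{eq:crude} passes to $\gamma_t^\e$ for $t\le T$. All kernels are bounded and integrable. So the number of points and the total jump rate in a bounded set have moments of all orders, uniformly in $t\le T$. Compensating the jumps of $F(\gamma^\e_t)$ gives the martingale property. This proves (a), and the same arguments prove (b).

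\subsection{Identification of the states}
The hypotheses of \cite[Theorem 3.1]{FK} include (S) and a bound $k_0^{(n,l)}\le Ae^{\alpha^+n+\alpha^-l}$, where $e^{\alpha^+}>\vartheta$ and $e^{\alpha^-}>z$. That theorem gives uniqueness among the solutions of \eqref{eq:FP} that satisfy $k_t^{(n,l)}\le C_Te^{\alpha_Tn+\alpha^-l}$ on each interval $[0,T]$, for some $C_T,\alpha_T$. It thus suffices to show that the correlation functions of $\gamma_t^\e$ obey
\begin{equation}\label{eq:super}
 k_t^{(n,l)}\le r_t^{(n,l)}:=Ae^{(\alpha^++c_1t)n+\alpha^-l},\qquad c_1=\|a^+\|_{L^1}+\lambda_0e^{-\alpha^+}.
\end{equation}
By (a) and \eqref{eq:crude}, $k_t^{(n,l)}$ has a version that is absolutely continuous in $t$, with a derivative bounded on $[0,T]$. We drop some of the death terms and use $c\le z$. Then almost everywhere
\begin{align*}
 \partial_tk_t(\zeta)\le{}&-\Big(E^-(\zeta^+)+\frac l\e\Big)k_t(\zeta)+\sum_{x\in\zeta^+}\int a^+(x-y)k_t(\zeta^+\setminus x\cup y,\zeta^-)dy\\
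 &+\sum_{x\in\zeta^+}\sum_{y\in\zeta^+\setminus x}a^+(x-y)k_t(\zeta^+\setminus x,\zeta^-)+\frac z\e\sum_{x\in\zeta^-}k_t(\zeta^+,\zeta^-\setminus x).
\end{align*}
By (S), $r_t$ satisfies the reverse inequality. We use induction on $n+l$, the case $n=l=0$ being trivial. For $h_t=k_t^{(n,l)}-r_t^{(n,l)}$ the second line gives a non-positive contribution. Variation of constants then yields
\[
 \|(h_t)_+\|_{L^\infty}\le n\|a^+\|_{L^1}\int_0^t\|(h_s)_+\|_{L^\infty}ds .
\]
Gronwall's lemma gives \eqref{eq:super}. For $\overline\gamma^\rho$ take $l=0$ and use the corresponding uniqueness statement \cite[Theorem 3.8]{FK}. This completes the proof of Theorem \ref{th:process}.

\section{Proof: Theorem \ref{th:env}}

\subsection{Dissipation in finite volume}
Fix a bounded $\Lambda$ and an initial configuration $\gamma$, and condition on the lifetimes of the points of $\gamma\cap\Lambda$. Write $\eta_t^\Lambda=o_t\cup\xi_t$, where $o_t$ consists of the surviving initial points. Then $\xi_t$ is the finite-volume process with activity $\bz_t=c(\cdot,o_t)\le z$, started from $\emptyset$. This activity is non-decreasing in $t$ and changes only finitely often.

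\begin{Lemma}\label{lem:diss}
The law of $\xi_t$ has a density $\fp_t\le w_{\bz_t}$ with respect to $\lambda$, and
\[
 \int_0^\tau\!\!\int\!\!\int_\Lambda\big|\fp_t(\xi\cup x)-c_{\bz_t}(x,\xi)\fp_t(\xi)\big|\,dx\,d\lambda(\xi)\,dt\le z|\Lambda|\sqrt\tau .
\]
\end{Lemma}
\begin{proof}
We have $\fp_0=\ind_{\{\emptyset\}}\le w_{\bz_0}$. While $\bz_t$ is constant, $f_t=\fp_t/w_{\bz_t}$ evolves by the Markov semigroup. When $\bz_t$ jumps, $f_t$ does not increase. Hence $f_t\le1$.

Consider the free energy
\[
 \mathcal F_t=\int\fp_t\log f_t\,d\lambda=\Ent(\fp_t\lambda\,|\,\pi_{\bz_t})-\log Z(\bz_t),
\]
where $\Ent$ is the relative entropy. It vanishes at $t=0$, it is at least $-z|\Lambda|$ by \eqref{eq:Z}, and it does not increase at the jumps of $\bz_t$. Between jumps we have, for $\delta>0$,
\[
 \frac d{dt}\int(f_t+\delta)\log(f_t+\delta)\,d\pi_{\bz_t}=-\mathcal E_{\bz_t}\big(f_t,\log(f_t+\delta)\big)\le-4\,\mathcal E_{\bz_t}\big(\sqrt{f_t+\delta},\sqrt{f_t+\delta}\big).
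\]
Multiply by $Z(\bz_t)$, integrate in time and let $\delta\to0$, using Fatou's lemma. With $j_t^+=c_{\bz_t}(x,\xi)\fp_t(\xi)$ and $j_t^-=\fp_t(\xi\cup x)$ we obtain
\[
 4\int_0^\infty\!\!\int\!\!\int_\Lambda\Big(\sqrt{j_t^+}-\sqrt{j_t^-}\Big)^2dx\,d\lambda\,dt\le z|\Lambda| .
\]
Moreover $\iint j_t^+\,dx\,d\lambda\le z|\Lambda|$ and $\iint j^-_t\,dx\,d\lambda=\E|\xi_t|\le z|\Lambda|$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Translation invariant initial states}
By \eqref{eq:free}, the states $\sigma_\tau$ share a Ruelle bound. Their projections to a bounded set therefore have $\lambda$-densities dominated by the integrable function $AR^{|\xi|}$. Weak compactness in $L^1$, a diagonal argument and Kolmogorov's extension theorem give a subsequence that converges to a state $\nu$ on all bounded measurable local functions. The state $\nu$ is translation invariant and has density at most $AR$.

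The convergence extends to local functions bounded by a multiple of the number of points in a bounded set, by uniform integrability. It also extends to every bounded measurable $F$ for which there is $f\in L^1(\R^d)$ with
\begin{equation}\label{eq:almost}
 |F(\gamma)-F(\gamma\cap\Lambda)|\le\sum_{w\in\gamma\setminus\Lambda}f(w)\quad\text{for all large centred cubes }\Lambda .
\end{equation}

Let $W$ be a cube. Let $G(x,\gamma)$ depend only on $x$ and $\gamma\cap W$, with $|G|\le\ind_W(x)$. Put
\[
 \mathcal D_G(\gamma)=\sum_{x\in\gamma}G(x,\gamma\setminus x)-\int c(x,\gamma)G(x,\gamma)dx .
\]
Let $\Lambda=[-n,n]^d$ and $\Lambda'=\{y\,|\,y+W\subset\Lambda\}$. Then $\int_{\Lambda'}\mathcal D_G(\gamma-y)dy=\mathcal D_{\widetilde G}(\gamma)$, where
\[
 \widetilde G(x,\gamma)=\int_{\Lambda'}G(x-y,\gamma-y)dy,\qquad |\widetilde G|\le|W|\ind_\Lambda(x).
\]
Start $\eta$ from $\sigma$. The initial points contribute at most $|W|AR|\Lambda|e^{-t}$ to the expectation of the sum in $\mathcal D_{\widetilde G}(\eta_t^\Lambda)$. The remaining terms are controlled by \eqref{eq:IBP} and Lemma \ref{lem:diss}. By translation invariance of $\sigma$, the configurations $\eta_t^\Lambda-y$ and $\eta_t^{\Lambda-y}$ have the same law. Therefore
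\begin{equation}\label{eq:defect}
 \Big|\frac1\tau\int_0^\tau\frac1{|\Lambda|}\int_{\Lambda'}\E\,\mathcal D_G(\eta_t^{\Lambda-y})\,dy\,dt\Big|\le|W|\Big(\frac z{\sqrt\tau}+\frac{AR}\tau\Big).
\end{equation}

For $\gamma,\gamma'\subset\widehat\eta_t$ we have
\[
 |\mathcal D_G(\gamma)-\mathcal D_G(\gamma')|\le2\big(|\widehat\eta_t\cap W|+z|W|\big)\ind_{\{\gamma\cap W\ne\gamma'\cap W\}}+z\sum_{w\in\gamma\triangle\gamma'}(\ind_W*\varphi)(w).
\]
Apply \eqref{eq:disc2} with $f=\ind_W+\ind_W*\varphi$. It shows that $\E\mathcal D_G(\eta_t^{\Lambda-y})\to\E\mathcal D_G(\eta_t)$, boundedly, as the distance from $y$ to $\Lambda^c$ tends to infinity. So, as $n\to\infty$, the left-hand side of \eqref{eq:defect} tends to $|\int\mathcal D_G\,d\sigma_\tau|$.

Now let $\tau\to\infty$ along the subsequence. The second term of $\mathcal D_G$ satisfies \eqref{eq:almost}, so $\int\mathcal D_G\,d\nu=0$. A monotone class argument gives \eqref{eq:GNZ}. This proves (a).

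\subsection{Equilibrium}
Start $\eta$ from $\nu\in\mathcal G$. Modify the construction by discarding the candidates outside a cube $\Lambda$ and making the initial points outside $\Lambda$ immortal. The modified process is reversible for $\nu$, by the description of the conditional laws of $\nu$ in Section 2.3. Each candidate has finitely many candidates as ancestors. It also has successful coins with only finitely many initial points, because the density of $\nu$ is bounded. So on a given bounded space-time window the two processes coincide once $\Lambda$ is large. Hence $\nu$ is reversible for $\eta$.

It follows that $P_1=P_{1/2}^2$ is a non-negative self-adjoint contraction of $L^2(\nu)$. Its powers converge strongly to the projection onto its fixed space. We show that this space is $L^2(\mathcal T)$. If $B\in\mathcal T$, then $\ind_B\nu$ is a multiple of a Gibbs measure and hence stationary. Thus $P_t\ind_B=\ind_B$ for all $t$.

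Conversely, let $P_1F=F$. Then $\E(F(\eta_1)-F(\eta_0))^2=0$. So the set $\Omega_F$ of those $\gamma$ for which $F(\eta_1)=F(\gamma)$ holds $\PP_\gamma$-almost surely has full measure. By \eqref{eq:GNZ}, almost every $\gamma$ remains in $\Omega_F$ after the deletion of any finite number of points.

Suppose that $\gamma$ and $\gamma\setminus x$ lie in $\Omega_F$. With positive probability, $x$ dies before time $1$ and there is no $j$ with $x\to j$. The processes started from $\gamma$ and $\gamma\setminus x$ then agree at time $1$. Hence $F(\gamma)=F(\gamma\setminus x)$. It follows that $F(\gamma)=\limsup_nF(\gamma\setminus[-n,n]^d)$ almost surely, and the right-hand side is $\mathcal T$-measurable.

Finally, $\|P_tF-\E_\nu[F|\mathcal T]\|_{L^2(\nu)}$ is non-increasing in $t$ for every $F\in L^2(\nu)$. This proves (b).

\section{Proof: Theorem \ref{th:relax}}
In Sections 6.1 and 6.2 we assume $z<z_*$. The set $\Lambda$ is bounded, and the constants depend only on $z$ and $\psi$. Put $\Psi(a,b)=a\log(a/b)-a+b$. This function is non-negative, convex and homogeneous of degree one.

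\subsection{Variance and entropy of the particle density}
The first lemma is the estimate of \cite{KKO}. We include the proof because we need non-constant activities.

\begin{Lemma}\label{lem:gap}
If $\sup\bz\le z_1<z_*$ and $v$ is bounded, then
\[
 \Var_{\pi_\bz}\Big(\sum_{x\in\xi}v(x)\Big)\le\frac1{1-z_1/z_*}\int_\Lambda\rho_\bz v^2dx .
\]
\end{Lemma}
\begin{proof}
We drop the index $\bz$. For bounded $f$,
\begin{align*}
 -\nabla_xLf(\xi)={}&\nabla_xf(\xi)+\sum_{y\in\xi}\nabla_x\nabla_yf(\xi\setminus y)-\int_\Lambda c(y,\xi\cup x)\nabla_x\nabla_yf(\xi)dy\\
 &+\int_\Lambda c(y,\xi)\varphi(x-y)\nabla_yf(\xi)dy .
\end{align*}
Multiply by $c(x,\xi)\nabla_xf(\xi)$ and integrate with respect to $dx\,d\pi$. The left-hand side gives $\int(Lf)^2d\pi$, and the first term gives $\mathcal E(f,f)$. By \eqref{eq:IBP}, the next two terms combine into the integral of $c(x,\xi)c(y,\xi\cup x)(\nabla_x\nabla_yf)^2\ge0$. By \eqref{eq:zstar}, applied to $x\mapsto c(x,\xi)\nabla_xf(\xi)$, the last term gives at least $-(z_1/z_*)\mathcal E(f,f)$. So
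\[
 \int(Lf)^2d\pi\ge(1-z_1/z_*)\,\mathcal E(f,f).
\]
For $f_t=e^{tL}f$ this implies $\mathcal E(f_t,f_t)\le e^{-2(1-z_1/z_*)t}\mathcal E(f,f)$. The process reaches $\emptyset$ from every configuration, so it is ergodic. Hence
\[
 \Var_\pi f=2\int_0^\infty\mathcal E(f_t,f_t)dt\le\frac{\mathcal E(f,f)}{1-z_1/z_*}.
\]
Apply this to truncations of $\sum_{x\in\xi}v(x)$.
\end{proof}

\begin{Lemma}\label{lem:EI}
There is a constant $C_0\geq0$ with the following property. Let $s\in(0,1]$ and $\bz\le sz$. Let $\mu$ be a probability measure such that $d\mu/d\pi_\bz$ is bounded above and away from zero. Then its particle density $\rho_\mu$ satisfies
\[
 \int_\Lambda\Psi(\rho_\mu,\rho_\bz)dx\le(1+C_0s)\Ent(\mu|\pi_\bz).
\]
\end{Lemma}
\begin{proof}
Fix $\delta\in(0,1]$ with $(1+\delta)z<z_*$. Let $h$ be a bounded function with $\inf h>-1$, and put $h_1=h\wedge\delta$. For $t\in[0,1]$ let
\[
 \bz^t=\bz(1+th_1),\qquad v_t=\frac{h_1}{1+th_1},\qquad G(t)=\log Z(\bz^t).
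\]
Then $G'(0)=\int\rho_\bz h_1$. By Lemma \ref{lem:gap} with $z_1=s(1+\delta)z$, and by \eqref{eq:Z},
\[
 G''(t)=\Var_{\pi_{\bz^t}}\Big(\sum_{x\in\xi}v_t(x)\Big)-\int\rho_{\bz^t}v_t^2\le Cs\int\rho_{\bz^t}v_t^2\le\frac{Cs}{1-t}\int\bz h_1^2 .
\]
Taylor's formula gives $G(1)-G(0)\le\int\rho_\bz h_1+Cs\int\bz h_1^2$.

By \eqref{eq:Z}, replacing $h_1$ by $h$ increases $\log Z$ by at most $\int\bz(h-h_1)$, and $\bz\le(1+Cs)\rho_\bz$. Also $h_1^2+h-h_1\le\delta^{-1}\min(h^2,|h|)$. Hence
\[
 \log\frac{Z(\bz(1+h))}{Z(\bz)}\le\int\rho_\bz\big(h+C_1s\min(h^2,|h|)\big)dx .
\]
Put $y=\rho_\mu/\rho_\bz$, with $y=1$ where $\rho_\bz=0$. It is bounded above and away from zero. The entropy inequality with the test function $\sum_{x\in\xi}\log(1+h(x))$ gives
\[
 \Ent(\mu|\pi_\bz)\ge\int\rho_\bz\big(y\log(1+h)-h-C_1s\min(h^2,|h|)\big)dx .
\]
Take $h=\theta(y-1)$ with $\theta\in(0,1]$. By concavity in $\theta$ we have $y\log(1+h)-h\ge\theta\Psi(y,1)$. Write $I=\int\rho_\bz\Psi(y,1)dx$ for the quantity to be estimated. We use two values of $\theta$.

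First, $\min((y-1)^2,|y-1|)\le3\Psi(y,1)$ for all $y\ge0$. So $\theta=1$ gives $\Ent(\mu|\pi_\bz)\ge(1-3C_1s)I$.

Second, $\Psi(y,1)/y\to\infty$ as $y\to\infty$, and $(y-1)^2/\Psi(y,1)$ is locally bounded. So there is $\theta_0\in(0,1]$ with
\[
 C_1\min\big(\theta_0(y-1)^2,|y-1|\big)\le\tfrac12\Psi(y,1),\qquad y\ge0 .
\]
Thus $\theta=\theta_0$ gives $\Ent(\mu|\pi_\bz)\ge\theta_0I/2$. Use the first bound when $6C_1s\le1$ and the second otherwise.
\end{proof}

\subsection{Decay of entropy}
\begin{Proposition}\label{prop:MLSI}
Let $\pi=\pi_z$ be the Gibbs measure in $\Lambda$ with constant activity $z<z_*$. If $F$ is a probability density with respect to $\pi$ that is bounded above and away from zero, then
\[
 \Ent(F\pi|\pi)\le e^{C_0}\,\mathcal E_z(F,\log F).
\]
Consequently, with $\omega_0=e^{-C_0}$ and $F_t=e^{tL_z}F$, one has $\Ent(F_t\pi|\pi)\le e^{-\omega_0t}\Ent(F\pi|\pi)$ for every bounded probability density $F$.
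\end{Proposition}
\begin{proof}
Let $\fq=w_z/Z(z)$ and $\fp=F\fq$. For $s\in[0,1]$ put
\[
 \fp_s(\xi)=\int s^{|\zeta|}\fp(\xi\cup\zeta)d\lambda(\zeta),\qquad\text{so that}\qquad\partial_s\fp_s(\xi)=\int_\Lambda\fp_s(\xi\cup x)dx ,
\]
and define $\fq_s$ in the same way. The integrals below run over $\{\fq>0\}$, where $\fp_s/\fq_s$ is bounded above and away from zero.

Split a random configuration by putting each point independently into $\zeta$ with probability $s$, and into $\xi$ otherwise. Under $F\pi$ the part $\xi$ has density $(1-s)^{|\xi|}\fp_s(\xi)$. Given $\xi$, the part $\zeta$ has particle density $s\fp_s(\xi\cup x)/\fp_s(\xi)$. The same holds under $\pi$ with $\fq_s$, and in that case the conditional law of $\zeta$ is $\pi_\bz$ with $\bz=s\,c(\cdot,\xi)\le sz$.

Let $h(s)$ be the relative entropy of the two conditional laws of $\zeta$, averaged over $\xi$ under $F\pi$. By the chain rule,
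\[
 h(s)=\Ent(F\pi|\pi)-\int(1-s)^{|\xi|}\fp_s\log\frac{\fp_s}{\fq_s}\,d\lambda .
\]
In particular $h(0)=0$ and $h(1)=\Ent(F\pi|\pi)$. Since $\fp_s(\xi)$ and $\fq_s(\xi)$ are bounded by a multiple of $z^{|\xi|}$, the function $h$ is continuously differentiable on $[0,1]$. Differentiating and using \eqref{eq:IBP}, we get
\[
 h'(s)=\int(1-s)^{|\xi|}\fp_s(\xi)\int_\Lambda\Psi\Big(\frac{\fp_s(\xi\cup x)}{\fp_s(\xi)},\frac{\fq_s(\xi\cup x)}{\fq_s(\xi)}\Big)dx\,d\lambda(\xi).
\]
Lemma \ref{lem:EI}, applied to the conditional laws, now gives $sh'(s)\le(1+C_0s)h(s)$. So $e^{-C_0s}h(s)/s$ is non-increasing, and
\[
 h(1)\le e^{C_0}h'(0)=e^{C_0}\int\!\!\int_\Lambda c(x,\xi)\Psi\big(F(\xi\cup x),F(\xi)\big)dx\,d\pi(\xi).
\]
The inequality follows from $\Psi(a,b)\le\Psi(a,b)+\Psi(b,a)=(a-b)\log(a/b)$.

The time derivative of $\Ent(F_t\pi|\pi)$ is $-\mathcal E_z(F_t,\log F_t)$, which gives the decay. A general bounded density is approximated by $(F+\delta)/(1+\delta)$.
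\end{proof}

\subsection{Relaxation in infinite volume}
Fix $\nu\in\Ginv$, and let $\rho=\int c(0,\gamma)d\nu(\gamma)$ be its density. It is positive, since otherwise $\nu=\delta_\emptyset$ and the integral would equal $z$. By stationarity, $\int u_r(y,\gamma)d\nu(\gamma)=\rho$.

If $z\beta<1$, integrate \eqref{eq:Lip} with respect to $\nu(d\gamma')$. This gives \eqref{eq:relax} with $f_r=q_r$.

Now assume the second alternative of (R). By translation we may take $y=0$. Let $\theta=\omega_0/(4d)$ and $\Lambda=[-e^{\theta r},e^{\theta r}]^d$. For each $k\ge1$,
\[
 \int|w|^k\varphi^{*(n+1)}(w)dw\le(n+1)^k\beta^n\int|w|^k\varphi(w)dw\le C_k(2\beta)^n .
\]
Choose $k$ with $k\theta\ge2z\beta+1$. Markov's inequality gives $\int_{\Lambda^c}q_s\le Ce^{-r}$ for all $s\le r$. By \eqref{eq:disc2},
\[
 |u_r(0,\gamma)-\E_\gamma c(0,\eta_r^\Lambda)|\le\sum_{w\in\gamma\setminus\Lambda}q_r(w)+Cre^{-r}.
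\]

With probability at least $1-e^{-r/2}|\gamma\cap\Lambda|$, all initial points in $\Lambda$ die before time $r/2$. Condition on any such lifetimes. By Lemma \ref{lem:diss}, the law of $\eta^\Lambda_{r/2}$ then has density at most $Z(z)\le e^{z|\Lambda|}$ with respect to $\pi_z$. By Proposition \ref{prop:MLSI}, the relative entropy at time $r$ is at most $z|\Lambda|e^{-\omega_0r/2}\le Ce^{-\omega_0r/4}$. Put $\overline\rho_r=\int c(0,\xi)d\pi_z(\xi)$. Pinsker's inequality yields
\[
 |u_r(0,\gamma)-\overline\rho_r|\le Ce^{-\omega_0r/8}+(f_r*\gamma)(0),\qquad f_r=q_r\ind_{\Lambda^c}+ze^{-r/2}\ind_\Lambda .
\]
Since $\omega_0\le1$, we have $\|f_r\|_{L^1}\le Ce^{-r/4}$. Integration with respect to $\nu$ gives $|\rho-\overline\rho_r|\le Ce^{-\omega_0r/8}$, and \eqref{eq:relax} follows.

Finally, in both cases, integrate \eqref{eq:relax} with respect to any $\nu'\in\mathcal G$ and let $r\to\infty$. This gives $\int c(y,\cdot)d\nu'=\rho$, so $\nu'$ has density $\rho$. Theorem \ref{th:relax} is proved.

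\section{Proof: Theorems \ref{th:rate} and \ref{th:all}}

\subsection{Poisson approximation of the death marks}
\begin{Lemma}\label{lem:Cox}
Let $I$ be a finite set and $(\mathcal H_t)$ a filtration. Let $M_i(t)\ge0$, $i\in I$, be progressively measurable, with $\E(\int_0^TM_i\,dt)^2<\infty$. Given $\mathcal H_T$, let $N$ be a Poisson process on $I\times[0,T]$ with intensities $M_i(t)$. Let $\overline N$ be a Poisson process with constant deterministic intensities $\overline M_i$. Put $\delta_i(s,t)=\E[M_i(t)|\mathcal H_s]-\overline M_i$. Then, for measurable $F$ with $|F|\le1$,
\[
 |\E F(N)-\E F(\overline N)|\le2\sum_i\int_0^T\E|\delta_i(0,t)|dt+4\sum_{i,j}\int_0^T\!\!\int_0^t\E\big[M_j(s)|\delta_i(s,t)|\big]ds\,dt .
\]
\end{Lemma}
\begin{proof}
Take $\overline N$ independent of everything else. Write $\nabla_{i,t}$ for the increment caused by adding the point $(i,t)$. As $t$ runs from $0$ to $T$, the value $F(N_{<t}\cup\overline N_{\geq t})$ passes from $F(\overline N)$ to $F(N)$. It jumps by $\nabla_{i,t}F(N_{<t}\cup\overline N_{>t})$ at a point of $N$, and by minus this amount at a point of $\overline N$. The Mecke formula, applied conditionally on $\mathcal H_T$, gives
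\begin{equation}\label{eq:tele}
 \E F(N)-\E F(\overline N)=\sum_i\int_0^T\E\big[(M_i(t)-\overline M_i)\,G_{i,t}(N_{<t})\big]dt,
\end{equation}
where $G_{i,t}(\chi)=\E\nabla_{i,t}F(\chi\cup\overline N_{>t})$ is bounded by $2$.

Adding the points of $N_{<t}$ one at a time, and using the Mecke formula again, we get
\[
 \E[G_{i,t}(N_{<t})|\mathcal H_T]=G_{i,t}(\emptyset)+\sum_j\int_0^tM_j(s)\,\E[\nabla_{j,s}G_{i,t}(N_{<s})|\mathcal H_T]\,ds .
\]
The last conditional expectation is bounded by $4$. It depends only on the intensities before time $s$, so it is $\mathcal H_s$-measurable. Insert this identity into \eqref{eq:tele}. We may then replace $M_i(t)-\overline M_i$ by $\delta_i(0,t)$ in the first term and by $\delta_i(s,t)$ in the second.
\end{proof}

\subsection{The basic estimate}
Separating initial points from candidates, we obtain
\begin{equation}\label{eq:D}
\begin{split}
 D_r(x,\gamma)&:=\E_\gamma(b^-*\eta_r)(x)=e^{-r}(b^-*\gamma)(x)+H_r(x,\gamma),\\
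 H_r(x,\gamma)&:=\int_0^re^{-(r-s)}\int b^-(x-y)u_s(y,\gamma)\,dy\,ds\in[0,z].
\end{split}
\end{equation}

\begin{Proposition}\label{prop:basic}
Let $\mu_0\in\mathcal P$, and let $\kappa$ be as in Theorem \ref{th:process}(b). Put
\[
 \Theta_\e(s)=\int_s^T\E\Big[(1+|\Cl|)^pX_{s/\e}\sum_{u\in\Cl}\big|D_{(t-s)/\e}(x_u,\eta_{s/\e})-\kappa(x_u,\eta_0)\big|\Big]dt .
\]
Then
\[
 d_{\Lambda,T,p}(\gamma^{\e,+},\overline\gamma^\kappa)\le C\,\Theta_\e(0)+C\int_0^T\Theta_\e(s)ds .
\]
\end{Proposition}
\begin{proof}
Condition on the $\sigma$-algebra $\mathcal A$ generated by $(\gamma_0^+,\gamma_0^-)$, the families and the arrows. This fixes the finite set $\Cl$. Let $N$ and $\overline N$ be the death marks on $\Cl\times[0,T]$ in the joint and in the averaged dynamics. By Lemma \ref{lem:local}, an admissible functional satisfies $\Phi(\gamma^{\e,+})=F(N)$ and $\Phi(\overline\gamma^\kappa)=F(\overline N)$ with the same function $F$, and $|F|\le(1+|\Cl|)^p$.

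Given $\mathcal A$, the environment is the Glauber process started from $\gamma_0^-$. Let $\mathcal H_t$ be generated by $\mathcal A$ and $(\eta_r)_{r\le t/\e}$. The Markov property gives
\[
 \delta_u(s,t)=g\big(D_{(t-s)/\e}(x_u,\eta_{s/\e})-\kappa(x_u,\eta_0)\big).
\]
Moreover $\sum_{v\in\Cl}M_v(s)\le(m+g)X_{s/\e}$, and $X_0\ge1$ unless $\Cl$ is empty. By Lemma \ref{lem:mom}, the integrability condition of Lemma \ref{lem:Cox} holds almost surely. Apply that lemma and take expectations.
\end{proof}

\subsection{Proof of Theorem \ref{th:rate}}
(a) We may assume $\omega<1$ in Theorem \ref{th:relax}. By \eqref{eq:relax} and \eqref{eq:D},
\[
 |D_r(x,\gamma)-\rho|\le Ce^{-\omega r}+(\widetilde f_r*\gamma)(x),\qquad \widetilde f_r=e^{-r}b^-+\int_0^re^{-(r-s)}\,b^-*f_s\,ds,
\]
and $\|\widetilde f_r\|_{L^1}\le Ce^{-\omega r}$. Lemma \ref{lem:mom} gives
\[
 \Theta_\e(s)\le C\int_s^Te^{-\omega(t-s)/\e}dt\le C\e .
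\]
Now apply Proposition \ref{prop:basic}. Every $F\in\mathcal{FP}(\Gamma^+)$ depends only on $\gamma^+\cap\Lambda$ and is bounded by $C(1+|\gamma^+\cap\Lambda|)^p$, for suitable $\Lambda$ and $p$. This gives the last assertion.

(b) Let $\gamma_0^-=\emptyset$ and $\gamma_0^+=\{x_0\}$, with $x_0$ uniformly distributed in $[0,1]^d$. Then $\E(b^-*\eta_r)(x)\le z\min(r,1)$. Put $t=\e\rho/(2z)$, and let $Y$ be the family of $x_0$ at time $t$, of size $S$.

Consider either dynamics and either observable. Its value at time $t$ equals its value on $Y$, minus the indicator that the root has a death mark in $[0,t]$. The only exception is the event that $S\ge2$ and some death mark or arrow occurs in $Y$ during $[0,t]$. This event contributes at most $Ct\,\E[S^3\ind_{\{S\ge2\}}]=O(t^2)$.

In the joint dynamics the root has a death mark with probability at most $(m+g\rho/2)t$. In the averaged dynamics this probability is $(m+g\rho)t+O(t^2)$. So the two expectations differ by at least $g\rho t/2-O(t^2)=\e g\rho^2/(4z)-O(\e^2)$. \qed

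\begin{Remark}
An error of order $\e$ also occurs in equilibrium. Let $\psi=0$ and $a^+=0$. Start the environment from the Poisson measure of intensity $z$, and the population from one independent individual. Let $\ell$ be the time that a particle of the environment spends in $[0,t/\e]$. Per unit volume, the expected sums of $\ell$, $\ell^2$ and $\ell^3$ are $zt/\e$, $2zt/\e+O(1)$ and $O(1/\e)$. By the Laplace functional of the Poisson process, the individual survives until a fixed time $t>0$ with probability
\[
 e^{-(m+gz)t}\big(1+\e g^2z\|b^-\|_{L^2}^2t+O(\e^2)\big).
\]
\end{Remark}

\subsection{Proof of Theorem \ref{th:all}}
\begin{Lemma}\label{lem:crit}
Let $\mu_0\in\mathcal P$, and let $\kappa$ be either $\kappa_\nu$ or a constant in $[0,z]$. Suppose that, for all $x\in\R^d$ and $s\in[0,T)$,
\begin{equation}\label{eq:crit}
 H_{(t-s)/\e}(x,\eta_{s/\e})-\kappa(x,\eta_0)\longrightarrow0,\qquad \e\to0,
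\end{equation}
in measure with respect to $dt\otimes\PP$, $t\in[s,T]$. Then $d_{\Lambda,T,p}(\gamma^{\e,+},\overline\gamma^\kappa)\to0$.
\end{Lemma}
\begin{proof}
By \eqref{eq:kappa} and \eqref{eq:D}, the expression in \eqref{eq:crit} is bounded by $z$. Its values at $x$ and $x'$ differ by at most $2z\|b^-(x-\cdot)-b^-(x'-\cdot)\|_{L^1}$, so it is equicontinuous in $x$. Hence its supremum over any bounded set tends to zero in measure.

The set $\Cl$ is finite and does not depend on $\e$. So the sum of the absolute values at the points $x_u$, $u\in\Cl$, tends to zero in measure. This sum is at most $z|\Cl|$, so it also tends to zero in $L^2(dt\otimes\PP)$. By Lemma \ref{lem:mom}, the term $e^{-r}b^-*\gamma$ in \eqref{eq:D} contributes $O(\e)$ to $\Theta_\e(s)$. The Cauchy--Schwarz inequality and Lemma \ref{lem:mom} now show that $\Theta_\e(s)\to0$ for each $s$, and that $\Theta_\e$ is uniformly bounded. Proposition \ref{prop:basic} concludes the proof.
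\end{proof}

Condition \eqref{eq:crit} involves only the environment, and it is preserved under an absolutely continuous change of the law of $\eta_0$. So it suffices to verify it for the dominating initial law.

\medskip\noindent\emph{Assertion (a).}
Let $\eta_0$ have law $\nu$. By Theorem \ref{th:env}(b), \eqref{eq:kappa} and \eqref{eq:D},
\begin{equation}\label{eq:Hlim}
 \|H_r(x,\cdot)-\kappa_\nu(x,\cdot)\|_{L^1(\nu)}\longrightarrow0,\qquad r\to\infty .
\end{equation}
Tail functions are invariant under $P_t$, so $\kappa_\nu(x,\eta_0)=\kappa_\nu(x,\eta_{s/\e})$ almost surely. Since $\eta_{s/\e}$ has law $\nu$, \eqref{eq:Hlim} implies \eqref{eq:crit}.

\medskip\noindent\emph{(i) implies (ii).}
Let $\eta_0$ have a translation invariant law $\sigma$ with a Ruelle bound, and fix $r>0$. For $t-s\ge\e r$, the Markov property and Jensen's inequality give
\[
 \E|D_{(t-s)/\e}(x,\eta_{s/\e})-\rho|\le\E|D_r(x,\eta_{t/\e-r})-\rho| .
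\]
Integrating over $t$ and using \eqref{eq:D} on both sides, we find
\[
 \int_s^T\E|H_{(t-s)/\e}(x,\eta_{s/\e})-\rho|\,dt\le C\e(1+r)+Ce^{-r}+T\int|H_r(x,\cdot)-\rho|\,d\sigma_{T/\e}.
\]
Take any sequence $\e\to0$. By Theorem \ref{th:env}(a), $\sigma_{T/\e}\to\nu\in\Ginv$ along a subsequence, which does not depend on $r$. By \eqref{eq:Lip}, the function $|H_r(x,\cdot)-\rho|$ satisfies \eqref{eq:almost}. So the right-hand side tends to $Ce^{-r}+T\|H_r(x,\cdot)-\rho\|_{L^1(\nu)}$. By \eqref{eq:Hlim} and (i), this vanishes as $r\to\infty$. The sequence was arbitrary, so \eqref{eq:crit} holds.

\medskip\noindent\emph{(ii) implies (iii).}
Local convergence in total variation implies convergence in distribution.

\medskip\noindent\emph{(iii) implies (i).}
Let $\gamma_0^-$ have law $\nu\in\Ginv$. Let $\gamma_0^+=\{x_0\}$, with $x_0$ independent of $\gamma_0^-$ and uniformly distributed in $[0,1]^d$. By (a) and (iii), $\overline\gamma_t^{\kappa_\nu}$ and $\overline\gamma_t^\rho$ have the same law for each $t$.

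For either choice of $\kappa$ put $M=m+g\kappa(x_0,\gamma_0^-)$. The population dies out at its first jump, or else it needs at least three jumps to do so. The rates of the first three jumps are bounded. Hence, as $t\to0$,
\begin{align*}
 \PP(\overline\gamma_t^\kappa=\emptyset)&=\E\int_0^tMe^{-(M+\|a^+\|_{L^1})s}ds+O(t^3)\\
 &=t\,\E M-\frac{t^2}2\big(\E M^2+\|a^+\|_{L^1}\E M\big)+O(t^3).
\end{align*}
So $m+g\kappa_\nu(x_0,\gamma_0^-)$ has mean $m+g\rho$ and variance zero. Since $g>0$ and the law of $\kappa_\nu(x,\cdot)$ does not depend on $x$, we obtain (i). \qed

\subsection{Proof of Corollary \ref{cor}}
Suppose that all Gibbs measures have the same constant density $\rho$. Then so does $\nu(\cdot\,|B)$, for $\nu\in\mathcal G$ and $B\in\mathcal T$ with $\nu(B)>0$. Hence $\int_B\kappa_\nu(x,\cdot)d\nu=\rho\,\nu(B)$, which gives (i). This covers the case of a unique Gibbs measure, and uniqueness holds for $z\beta<e$ by \cite{MP}.

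For the second assertion it now suffices to show that, outside a countable set of activities, all elements of $\Ginv$ have the same density. We recall the standard convexity argument. Let $\nu,\nu'$ be translation invariant Gibbs measures with activities $z,z'$ and densities $\rho,\rho'$. For a cube $\Lambda$ put $\bz=c(\cdot,\gamma\setminus\Lambda)$. By Jensen's inequality and \eqref{eq:Z},
\[
 \log\frac{z'}z\int|\xi|\,d\pi_\bz(\xi)\le\log\frac{Z(z'\bz/z)}{Z(\bz)}\le\log\frac{Z(z')}{Z(z)}+\int_\Lambda(z-\bz)dx .
\]
The $\nu$-expectation of the last integral is at most $z^2\int_\Lambda\int_{\Lambda^c}\varphi(x-y)dy\,dx=o(|\Lambda|)$. Integrate with respect to $\nu$, and add the same inequality with the roles of $\nu$ and $\nu'$ exchanged. As $\Lambda\uparrow\R^d$ we get $(\rho-\rho')\log(z'/z)\le0$. So the intervals spanned by the possible densities at different activities have disjoint interiors, and only countably many of them are non-degenerate.

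Finally, Richthammer \cite{Ri} proved that every Gibbs measure of hard discs in $\R^2$ is translation invariant, at every activity. This gives the last assertion. \qed

\end{document}
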